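\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\Gr}{\nabla}
\newcommand{\dv}{\operatorname{div}}

\title{On the monotonicity of the first eigenvalue of the $p$-Laplacian\\ on convex domains with a convex hole}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent\textbf{Abstract.}
Let $\Om$ and $K$ be centrally symmetric convex sets in the plane and let $p\in(1,\infty)$. We prove that the first Dirichlet eigenvalue of the $p$-Laplacian on $\Om\setminus(K+x)$ is nonincreasing as $x$ moves away from the centre along any ray. No line of symmetry is assumed, and the hole may cross $\pa\Om$. If the boundaries are smooth and $K$ is strictly convex, the one-sided derivatives along the ray are negative until the hole has left $\Om$. In dimension $N\ge3$ we prove the corresponding result for coaxial convex bodies of revolution, without central symmetry. These results extend the theorem of Anoop, Bobkov and Sasi on eccentric annuli.

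\section{Introduction}

For a bounded open set $D\subset\R^N$, $N\ge2$, and $p\in(1,\infty)$, the first eigenvalue of the problem
\[
-\Delta_pu=\la|u|^{p-2}u\ \text{ in }D,\qquad u=0\ \text{ on }\pa D,
\]
where $\Delta_pu=\dv(|\Gr u|^{p-2}\Gr u)$, is
\[
\la_1(D)=\min\Big\{\int_D|\Gr u|^p:\ u\in W^{1,p}_0(D),\ \|u\|_p=1\Big\}.
\]
Let $\Om$ be a bounded convex domain and let $K$ be a compact convex set, no translate of which contains $\Om$. For a unit vector $e$ put
\[
\Om_s=\Om\setminus(K+se),\qquad \la_1(s)=\la_1(\Om_s),
\]
and let $(s_-,s_+)$ be the interval of those $s$ for which $K+se$ meets $\Om$. We ask when $\la_1(s)$ is monotone.

The classical case is that of two balls centred at the origin, of radii $R_1>R_0$. For $p=N=2$, Hersch \cite{Hersch} showed that the concentric position is the maximal one. For $p=2$, strict decrease on $[0,R_1-R_0)$ is due to Harrell, Kr\"oger and Kurata \cite{HKK} and to Kesavan \cite{Kes}. For general $p$, Chorwadwala and Mahadevan \cite{CM} obtained $\la_1'\le0$, and Anoop, Bobkov and Sasi \cite[Theorem 1.1]{ABS} proved that $\la_1'<0$ on $(0,R_1-R_0)$. Bobkov and Kolonitskii \cite{BK} carried the monotonicity over to superlinear problems.

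Other shapes were treated in \cite{HKK} for $p=2$, and by Anoop and Ashok Kumar \cite{AK} for $p>\frac{2N+2}{N+2}$. The latter restriction comes from the strong comparison principle, on which see the recent paper \cite{Le}. These monotonicity results rest on reflections. The hole has to be symmetric about a hyperplane orthogonal to $e$, and the reflection in this hyperplane has to map one part of $\Om$ into the other. This excludes, for example, two ellipses with nonparallel axes. For estimates on the location of a maximizing hole in the absence of symmetry, see \cite{GM}.

Our main result needs no reflection, and it holds in every direction and for every displacement.

\begin{theorem}\label{main}
Let $N=2$ and $p\in(1,\infty)$. Assume that $\Om=-\Om$ and $K=-K$, and let $e$ be any unit vector.
\begin{enumerate}
\item[\rm(i)] The function $\la_1(s)$ is nonincreasing on $[0,\infty)$.
\item[\rm(ii)] If $\Om$ and $K$ are bounded by smooth curves and $K$ is strictly convex, then both one-sided derivatives of $\la_1$ exist and are negative at every $s\in(0,s_+)$. They coincide whenever $\Om_s$ is connected.
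\end{enumerate}
\end{theorem}

Here smooth means $C^\infty$, and strictly convex means that $\pa K$ contains no segment. Part (i) is a spectral counterpart of Anderson's theorem \cite{And} that $|\Om\cap(K+se)|$ is nonincreasing for $s\ge0$. In higher dimensions we have the following result, in which neither body is assumed to be symmetric in the direction of motion.

\begin{theorem}\label{axial}
Let $N\ge3$ and $p\in(1,\infty)$. Let $\Om$ and $K$ be smooth convex bodies of revolution about the axis $\R e$, with $K$ strictly convex. Then there is $s_*\in(s_-,s_+)$ such that both one-sided derivatives of $\la_1$ are positive on $(s_-,s_*)$ and negative on $(s_*,s_+)$. They coincide whenever $\Om_s$ is connected.
\end{theorem}

For two balls, $\Om_s$ is connected and $\la_1(s)$ is even. The two theorems then give
\[
\la_1'(0)=0,\qquad \la_1'(s)<0\quad\text{for all }s\in(0,R_1+R_0),\ N\ge2,\ p>1.
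\]
This contains \cite[Theorem 1.1]{ABS} and covers the interval $[R_1-R_0,\sqrt{R_1^2-R_0^2}]$ left open there.

In the proofs we also dilate the two bodies, and study $\La(x,t,T)=\la_1(T\Om\setminus(tK+x))$. In Section~\ref{s3} we show that, for fixed $t$, the vector $\Gr_x\La/\pa_t\La$ never takes the same value twice on a level set of $\La$. This step uses two classical ideas. One is a count of nodal domains, as in the work of Cabr\'e and Chanillo \cite{CC} on critical points of solutions. The other is the Sturm--Hurwitz count of sign changes that underlies the four vertex theorem. Theorem~\ref{axial} follows from this step.

Theorem~\ref{main} requires control of the direction of $\Gr_x\La$, which is obtained in Section~\ref{s4}. We shrink the hole and enlarge the domain while keeping both $\La$ and the direction $n$ of $-\Gr_x\La$ fixed. We show that this process can stop only at $x=0$ and that it decreases $x\cdot n$. Hence $x\cdot n$ was positive at the start.

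The limits $p\to1$ and $p\to\infty$ are discussed in Section~\ref{s5}. Two stronger statements are not proved here and remain open: Theorem~\ref{main} for $N\ge3$, and the convexity of the superlevel sets of $x\mapsto\la_1(\Om\setminus(K+x))$.

\section{Preliminaries}\label{s2}

Until the proof of Theorem~\ref{main}(i), the bodies are smooth, $K$ is strictly convex, and both contain a ball $B_\kappa(0)$. Either $N=2$ and $E=\R^2$, or $N\ge3$, the bodies are of revolution about $\R e_1$, and $E=\R e_1$. We denote by $\nu$ the outer unit normal of a convex body and by $h_K,h_\Om$ the support functions. For $y=(x,t,T)\in E\times(0,\infty)^2$ let
\[
D(y)=T\Om\setminus(tK+x).
\]
Let $\mathcal Y$ be the open set of those $y$ for which $D(y)\ne\emptyset$ and $tK+x$ meets $T\Om$.

For $p>2$ points of the plane have positive capacity, and this will force us to approximate the problem. We therefore consider two types of integrands, homogeneous of degree $m$:
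\begin{enumerate}
\item[(A)] $m=p$ and $L(v,\xi)=|\xi|^p$;
\item[(B)] $m=N=2$ and $L(v,\xi)=v^2\ell(\xi/v)$, extended by continuity to $v=0$. Here $\ell$ is smooth and radial, $\ell(0)=0$, $D^2\ell>0$, and $\ell(q)=A|q|^2+B$ for large $|q|$.
\end{enumerate}
Put
\[
\la(D)=\min\Big\{\int_D L(v,\Gr v):\ v\in W_0^{1,m}(D),\ \|v\|_m=1\Big\},\qquad \La(y)=\la(D(y)),
\]
with $\la(\emptyset)=\infty$. An \emph{eigenfunction} will always be a positive multiple of a nonnegative minimizer, extended by zero.

\subsection*{Auxiliary results}

We use the following standard facts.

\begin{proposition}\label{reg}
\begin{enumerate}
\item[\rm(i)] Only finitely many components of $D(y)$ have eigenvalue $\La(y)$. Each of them has a positive eigenfunction, unique up to a factor. The eigenfunctions of $D(y)$ are the nontrivial nonnegative combinations of these.
\item[\rm(ii)] Normalized eigenfunctions satisfy global Lipschitz bounds and interior $C^{1,\gamma}$ bounds, locally uniformly in $y$.
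\item[\rm(iii)] Away from $\pa(T\Om)\cap\pa(tK+x)$, an eigenfunction is $C^1$ up to the boundary, and its gradient does not vanish on the boundary of a component in which it is positive.
\item[\rm(iv)] $\La$ is continuous with values in $(0,\infty]$.
\end{enumerate}
\end{proposition}

For type (A), (i)--(iii) follow from \cite{Lie,Lin,Vaz} and a barrier argument, since $D(y)$ satisfies a uniform exterior ball condition. For type (B), the Euler equation can be read as a linear equation with principal part $\Delta$ and bounded lower order coefficients. So a minimizer is continuous, and it is positive or zero in each component. Where positive it is smooth \cite{LU} and satisfies $-\ell_{ik}(\Gr u/u)u_{ik}=bu$ with $b$ bounded. Then (ii) and (iii) follow from barriers and \cite[Theorems 9.31 and 12.4]{GT}. Uniqueness follows from the convexity of the energy in $v^2$. In (iv), upper semicontinuity follows by using compactly supported test functions. Lower semicontinuity follows from (ii), because the complement of $D(y)$ is the closure of its interior.

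For $N\ge3$ every component, and hence every eigenfunction, is axially symmetric. To an eigenfunction $u$ with eigenvalue $\la$ we attach the tensor
\[
\mathsf S(u)=L_\xi(u,\Gr u)\otimes\Gr u-\big(L(u,\Gr u)-\la u^m\big)I.
\]

\begin{lemma}\label{sard}
We have $\dv\mathsf S(u)=0$ in $D(y)$. For type {\rm(A)}, the fields $\Gr u$, $|\Gr u|^{p-2}\Gr u$ and $\mathsf S(u)$ belong to $W^{1,1}_{\rm loc}(D(y))$, and the critical values of $u$ form a null set.
\end{lemma}

\begin{proof}
For smooth solutions the identity is a direct computation, so consider type (A) in a component where $u>0$. Since $\Delta_pu\in L^2$, we have $|\Gr u|^{p-2}\Gr u\in W^{1,2}_{\rm loc}$ by \cite{CiM}. For $p\le2$ this gives $\Gr u\in W^{1,2}_{\rm loc}$.

For $p>2$ we argue as in \cite{DS}. Difference quotients give $H=|\Gr u|^{(p-2)/2}\Gr u\in W^{1,2}_{\rm loc}$. Test the equation with $\zeta^2g^{2-p}$, where $\zeta$ is a cutoff and $g=\max\{|\Gr u|,\ep\}$. This yields
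\[
\int\zeta^2g^{2-p}\le C\int\zeta^2g^{(2-p)/2}|\Gr H|+C,
\]
so $|\Gr u|^{2-p}\in L^1_{\rm loc}$. The fields $g^{(2-p)/2}H$ tend to $\Gr u$ as $\ep\to0$, and their gradients are dominated by $C|\Gr u|^{(2-p)/2}|\Gr H|\in L^1_{\rm loc}$. Hence $\Gr u\in W^{1,1}_{\rm loc}$.

Being a $C^1$ function of $(u,\Gr u)$, the tensor $\mathsf S(u)$ lies in $W^{1,1}_{\rm loc}$. Its divergence vanishes where $\Gr u\neq0$, since $u$ is analytic there, and its gradient vanishes a.e.\ on $\{\Gr u=0\}$. Finally, the critical values of a $W^{2,1}_{\rm loc}$ function of two variables form a null set \cite{BKK}. For $N\ge3$ we apply this in a meridian half-plane, and use the one-dimensional Sard theorem on the axis.
\end{proof}

\subsection*{Shape derivative formulas}

Let $y\in\mathcal Y$ and let $u$ be an eigenfunction. On the inner boundary $\Gamma_{\rm in}=T\Om\cap\pa(tK+x)$ and the outer boundary $\Gamma_{\rm out}=\pa(T\Om)\setminus(tK+x)$ put $d\mu=(m-1)L(0,\Gr u)\,dS$, which is a constant multiple of $|\Gr u|^m dS$. Define
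\[
F=\int_{\Gamma_{\rm in}}\nu\,d\mu\in E,\qquad \alpha=\int_{\Gamma_{\rm in}}h_K(\nu)\,d\mu>0,\qquad \beta=\int_{\Gamma_{\rm out}}h_\Om(\nu)\,d\mu>0.
\]
Let $\mathcal D(y)$ be the set of vectors $(F,\alpha,-\beta)$ obtained from eigenfunctions with $\|u\|_m=1$. By Proposition~\ref{reg}(i) it is compact and convex, and it is a single point if $D(y)$ is connected.

\begin{lemma}\label{shape}
The map $\mathcal D$ is upper semicontinuous. Locally uniformly in $\mathcal Y$,
\begin{equation}\label{semi}
\La(y+h)\le\La(y)+(F,\alpha,-\beta)\cdot h+C|h|^2\qquad\text{for all }(F,\alpha,-\beta)\in\mathcal D(y).
\end{equation}
Moreover,
\begin{equation}\label{ab}
\alpha\ge\kappa|F|,\qquad\beta\ge\kappa|F|.
\end{equation}
\end{lemma}

\begin{proof}
We work with $y$ near a fixed $y_0\in\mathcal Y$ and write $D=D(y)$. Let $f_1,f_2$ be the signed distances to the two boundaries, both positive in $D$, and let $\delta=f_1+f_2$. Since the bodies overlap, their outer normals agree at any point where the boundaries are tangent. Thus, given a small $\ep>0$, we have $|\Gr\delta|\le\ep$ in a neighbourhood $W$ of the tangency set for $y_0$.

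In $W$ the set $D$ is a layer of width comparable to $\delta$. Hence $u\le C\delta$ there, $\delta^{m-2}$ is integrable, and
\[
\int|\varphi|^m\delta^{-m}\le C\int|\Gr\varphi|^m\qquad\text{for }\varphi\in W^{1,m}_0(D\cap W),
\]
with $C$ independent of $\ep$. Combine this inequality for $\varphi=\zeta u$ with the Caccioppoli inequality $\int\zeta^m|\Gr u|^m\le C\int u^m(|\Gr\zeta|^m+\zeta^m)$. Take $\zeta=\zeta_0(\delta+r)^{-2/m}$ with a cutoff $\zeta_0$ supported in $W$. The term containing $\Gr\delta$ is absorbed, and the remaining terms are at most $C\int\delta^{m-2}$. Letting $r\to0$ we get
\begin{equation}\label{agmon}
\int_D\big(|\Gr u|^m+u^m\omega^{-m}\big)\omega^{-2}\le C.
\end{equation}
Here $\omega=1-\chi+\chi\delta$, where $\chi$ is a cutoff equal to $1$ near the tangency set and supported in $\{\zeta_0=1\}$.

Next we choose a field $X(z,y)$, linear in $h$, such that $\Gr f_i\cdot X+\pa_yf_i\cdot h=0$ on $\pa D\cap\{f_i=0\}$ for $i=1,2$. Away from the tangency set these conditions have smooth local solutions. Near that set take $X=(f_2X_1+f_1X_2)/\delta$ with $X_i=-(\pa_yf_i\cdot h)\Gr f_i$. A partition of unity gives a field on $\overline D\cap\{\omega>0\}$ whose derivatives of order $k\le2$ in $(z,y)$ are $O(|h|\omega^{-k})$. For a large constant $M$, the flow of $X(\cdot,y+\tau h)$, $0\le\tau\le1$, maps $D\cap\{\omega>M|h|\}$ into $D(y+h)$. Its Jacobian matrix is $I+DX+O(|h|^2\omega^{-2})$.

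Cut $u$ off between $\omega=M|h|$ and $\omega=2M|h|$, and transport it by this flow. By \eqref{agmon} the resulting function $v$ satisfies $\|v\|_m=1+O(|h|)$ and
\[
\int\big(L(v,\Gr v)-\La(y)v^m\big)=-\int_D\mathsf S(u):DX+O(|h|^2).
\]
We have $\dv\mathsf S(u)=0$ in $D$ and $\mathsf S(u)\nu\,dS=\nu\,d\mu$ on $\Gamma_{\rm in}\cup\Gamma_{\rm out}$. Integration by parts turns the first term on the right into $(F,\alpha,-\beta)\cdot h$. It is justified near transversal intersections because $\Gr u$ is bounded, and near tangencies by \eqref{agmon}. This proves \eqref{semi}.

The same integration by parts with a constant field gives $F=\int_{\Gamma_{\rm out}}\nu\,d\mu$. Since $h_K,h_\Om\ge\kappa$, we obtain \eqref{ab}. Finally, if $y_j\to y$, a subsequence of normalized eigenfunctions converges to one for $y$, with gradients converging a.e. The integrands $\mathsf S:DX$ are bounded in $L^2$ by \eqref{agmon}, so their integrals converge. This gives upper semicontinuity.
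\end{proof}

Thus $\La$ is locally semiconcave in $\mathcal Y$. The superdifferential of such a function is the convex hull of the limits of its gradients \cite[Chapter 3]{CS}, so it equals $\mathcal D(y)$. The one-sided derivative of $\La$ in a direction $h$ is the minimum of $(F,\alpha,-\beta)\cdot h$ over $\mathcal D(y)$. In particular,
\begin{equation}\label{onesided}
\la_1'(s+)=\min F\cdot e,\qquad\la_1'(s-)=\max F\cdot e.
\end{equation}
We call $y$ \emph{critical} if $F=0$ for some element of $\mathcal D(y)$. Every local extremum with respect to $x\in E$ is critical.

\section{Comparison of two positions}\label{s3}

In this section $t=1$ and $c>0$ is fixed. By Proposition~\ref{reg} and Lemma~\ref{shape}, $\La$ is strictly decreasing in $T$ where it is finite. It tends to $\infty$ as $T\to0$ and to $0$ as $T\to\infty$. Hence the equation $\La(x,1,\Theta(x))=c$ defines a continuous function $\Theta$ on $E$. Let $\la(T_0\Om)=c$, and let $U=E\cap(T_0\Om-K)$, which is convex and open in $E$. Outside $U$ we have $\Theta=T_0$. In $U$ we have $\Theta>T_0$ and $(x,1,\Theta(x))\in\mathcal Y$. For $x\in U$ define
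\[
\Psi(x)=\{F/\alpha:\ (F,\alpha,-\beta)\in\mathcal D(x,1,\Theta(x))\}.
\]
This map is upper semicontinuous, with compact convex values.

\begin{proposition}\label{inj}
The sets $\Psi(x)$, $x\in U$, are pairwise disjoint.
\end{proposition}

In the next three lemmas, $x_0\ne x_1$ are points of $U$. We translate the hole to the origin, put $O_i=\Theta(x_i)\Om-x_i$ and $D_i=O_i\setminus K$, and let $u_i$ be an eigenfunction of $D_i$ scaled so that $\alpha=1$. Let $\Pi$ be the plane spanned by $e_1,e_2$.

\begin{lemma}\label{nodal}
The sets $D_0$ and $D_1$ have no common component, and neither of $O_0,O_1$ contains the other. Every component of $\{u_0>u_1\}$ meets $O_0\setminus O_1$, and likewise with the indices exchanged.
\end{lemma}

\begin{proof}
Suppose that $z\in\Pi$ lies in a common component. The rays in $\Pi$ from $z$ with directions in a suitable closed half-circle miss $K$. They leave $O_0$ and $O_1$ through a common boundary arc. This arc is not a segment, since $z$ lies between its endpoints. Hence the support functions of $O_0$ and $O_1$ agree on an arc of normals:
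\[
(\Theta(x_1)-\Theta(x_0))\,h_\Om(\nu)=(x_1-x_0)\cdot\nu.
\]
This is impossible, because $x_0\ne x_1$ and $\Om\cap\Pi$ has no corner. If $O_0\subset O_1$, then $u_0$ is also an eigenfunction of $D_1$, which produces a common component.

Suppose that a component $A$ of $\{u_0>u_1\}$ lies in $O_1$. Exchange $u_0$ and $u_1$ on $A$. This gives functions $v_i\in W_0^{1,m}(D_i)$ for which the nonnegative numbers $\int(L(v_i,\Gr v_i)-cv_i^m)$ add up to zero. So $v_1$ is an eigenfunction of $D_1$. It differs from $u_1$ exactly on $A$, and therefore $A$ is a component of $D_1$. Then $u_0>0$ in $A$ and $u_0=u_1=0$ on $\pa A$, so $A$ is also a component of $D_0$. This is a contradiction.
\end{proof}

\begin{lemma}\label{sturm}
If $u_0$ and $u_1$ have the same vector $F$, then $|\Gr u_0|=|\Gr u_1|>0$ on a nonempty open subset of $\pa K\cap O_0\cap O_1$.
\end{lemma}

\begin{proof}
On $\pa K$ let $\rho=|\Gr u_0|^m-|\Gr u_1|^m$, where $|\Gr u_i|$ is taken to be $0$ outside $O_i$. By assumption,
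\begin{equation}\label{orth}
\int_{\pa K}\rho\,\nu\,dS=0,\qquad\int_{\pa K}\rho\,h_K(\nu)\,dS=0.
\end{equation}

We claim that there are no points $z_1,z_2,z_3,z_4$ in cyclic order on $\pa K\cap\Pi$ at which $\rho$ has the strict signs $+,-,+,-$. The sets $O_0\cap\Pi$ and $O_1\cap\Pi$ are homothetic and not nested, so the centre of homothety lies outside their closures, possibly at infinity. Each line through this centre that meets them cuts $O_0\setminus O_1$ in a nonempty interval with continuously varying endpoints. Thus $(O_0\setminus O_1)\cap\Pi$ is path connected, and so is $(O_1\setminus O_0)\cap\Pi$.

Suppose that four such points exist. Each of $z_1,z_3$ either lies in $O_0\setminus O_1$ or is the endpoint of a normal segment contained in $\{u_0>u_1\}$. In the second case Lemma~\ref{nodal} joins it to $O_0\setminus O_1$ by a path in $\{u_0>u_1\}$. For $N\ge3$ axial symmetry allows us to take this path in $\Pi$. Together with the chord $[z_1,z_3]$ and a path in $O_0\setminus O_1$, we obtain a closed curve in $O_0\cap\Pi$. In the same way, $z_2,z_4$ give a closed curve in $O_1\cap\Pi$ made of the chord $[z_2,z_4]$ and paths in $\{u_1>u_0\}$ and $O_1\setminus O_0$. The two curves meet only at the transversal crossing of the chords. This is impossible for closed plane curves, and the claim follows.

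Assume that $\rho$ is not zero a.e. By \eqref{orth} it takes both signs on sets of positive measure. If $N=2$, the claim shows that two points divide $\pa K$ into open arcs with $\rho\ge0$ on one and $\rho\le0$ on the other. If $N\ge3$, the claim and the symmetry of $\rho$ show that $\rho$ changes sign exactly once along a meridian. The map $z\mapsto\nu/h_K(\nu)$ is a homeomorphism of $\pa K$ onto the boundary of the polar body of $K$, which is strictly convex. In either case we can therefore choose an affine function $l$ such that $l(\nu/h_K(\nu))$ is nonzero a.e.\ and $\rho\,l(\nu/h_K(\nu))\ge0$. But \eqref{orth} gives $\int\rho\,l(\nu/h_K(\nu))\,h_K(\nu)\,dS=0$, a contradiction. Hence $\rho=0$ a.e., and Proposition~\ref{reg}(iii) completes the proof.
\end{proof}

Unique continuation is not available across the critical set for the $p$-Laplacian. The next lemma describes the only situation in which it could fail here.

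\begin{lemma}\label{plateau}
Suppose that $u_0$ and $u_1$ have the same vector $F$. Then $L$ is of type {\rm(A)} and $F=0$. Moreover, there are a number $M>0$, a compact set $Q\subset O_0\cap O_1$ and a connected open set $G'$, all determined by $u_0$ alone, such that
\[
K\subset G'\subset Q\subset\operatorname{conv}\overline{G'},\qquad u_i=M\ \text{ and }\ \Gr u_i=0\ \text{ on }\pa Q\quad(i=0,1).
\]
\end{lemma}

\begin{proof}
Take a point of the open set given by Lemma~\ref{sturm}, off the axis if $N\ge3$. Let $C$ be the adjacent component of $D_0$. Near this point $u_0-u_1$ solves a linear uniformly elliptic equation in divergence form in two variables (the meridian variables if $N\ge3$). Its Cauchy data on $\pa K$ vanish, so its extension by zero is still a solution. The zero order coefficient is $O(1+\operatorname{dist}(\cdot,K)^{m-2})$ and lies in $L^r$ for some $r>1$. Such planar equations, with bounded measurable leading coefficients, have the unique continuation property \cite{Al}. So $u_0=u_1$ near the point.

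For type (B), unique continuation for equations with smooth coefficients now gives $u_0=u_1$ in $C$. Then $C$ is a common component, contrary to Lemma~\ref{nodal}. For type (A), analyticity gives $u_0=u_1$ in the adjacent component $G$ of $C\cap\{\Gr u_0\ne0\}$.

Suppose that $K\cup\overline G\not\subset O_0$. For a small regular value $\ep$ of $u_0$, let $C_\ep$ be the component of $\{u_0>\ep\}$ containing a fixed point of $G$. Let $\Gamma$ be a component of $\pa C_\ep$, and let $Y$ be the side of $\Gamma$ not containing $C_\ep$. By the minimum principle $Y\not\subset C$, so $Y$ contains $K$ or $\R^N\setminus O_0$. If $K\not\subset O_0$, it contains both. In every case $Y$ meets $\overline G$. Thus $G$ meets $\Gamma$, and hence contains it. It follows that $u_0=u_1$ on $\pa C_\ep$, and $C_\ep\subset O_0\cap O_1$ by convexity. Lemma~\ref{nodal} gives $u_0=u_1$ in $C_\ep$. Letting $\ep\to0$, which Lemma~\ref{sard} allows, we again find that $C$ is a common component.

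Therefore $K\cup\overline G\subset O_0$. By Proposition~\ref{reg}(iii), $G'=G\cup K$ is open. Let $Q$ be the complement of the unbounded component of $\R^N\setminus\overline{G'}$. The boundary of a complementary component of a continuum in $\R^N$ is connected, so $\pa Q$ is connected. It consists of critical points of $u_0$, and by Lemma~\ref{sard} $u_0$ equals a constant $M>0$ on it. Since $\pa Q\subset\overline G$, the same holds for $u_1$, and $Q\subset O_0\cap O_1$ by convexity.

Finally, $\mathsf S(u_0)-cM^pI$ is continuous, lies in $W^{1,1}_{\rm loc}$ and vanishes on $\pa Q$. It remains divergence free if we replace it by zero outside $Q$. Hence its flux through $\pa K$ vanishes, that is, $F=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{inj}]
By Lemma~\ref{plateau}, only the value $0$ can be taken twice. Suppose that $0\in\Psi(x_0)\cap\Psi(x_1)$. Then $K+x\subset\Theta(x)\Om$ for $x$ in two small disjoint closed balls of $E$ centred at $x_0$ and $x_1$. On these balls $\Psi$ is single valued and continuous. Let $Z$ be its zero set there.

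By Lemma~\ref{plateau}, the same $M$, $Q$ and $G'$ serve for all $x\in Z$. Let $u_x$ be the eigenfunction of $\Theta(x)\Om\setminus(K+x)$ with $\alpha=1$. Let $w_x=M$ on $Q+x$ and $w_x=u_x$ elsewhere. In $\Theta(x)\Om$ the function $w_x$ is $C^1$, and by Lemma~\ref{sard} it satisfies $-\Delta_pw_x=cw_x^{p-1}\mathbf 1_{\R^N\setminus(Q+x)}\le cw_x^{p-1}$.

\emph{Step 1: $Z$ is totally disconnected.} Otherwise $Z$ contains a nontrivial continuum $Z'$ of diameter less than $\kappa$. Let $\bar x$ minimize $\Theta$ on $Z'$, and for $x\in Z'$ put
\[
k(x)=M^{-1}\max_{Q+x}w_{\bar x}\ge1.
\]
For $k>k(x)$, the function $ku_x+(w_{\bar x}-kw_x)_+$ is a subsolution in $\Theta(x)\Om\setminus(K+x)$ with zero boundary values. Its Rayleigh quotient is at most $c$, so it is a multiple of $u_x$. It equals $ku_x$ near $Q+x$, hence everywhere. Thus $w_{\bar x}\le k(x)w_x$, with equality at a point of $Q+x$. At that point $\Gr w_{\bar x}=0$, so $k(x)M$ is a critical value of $u_{\bar x}$. Since $k$ is continuous, Lemma~\ref{sard} gives $k\equiv k(\bar x)=1$.

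Take $x\in Z'\setminus\{\bar x\}$. We have shown that $w_x\ge M$ in $G'+\bar x$. This connected open set meets $Q+x$. It is not contained in $Q+x$, since $\overline{G'}$ and $Q$ have the same convex hull. So it contains an open ball that is disjoint from $Q+x$ and touches $Q+x$. In this ball $u_x\ge M$ and $-\Delta_pu_x>0$. The strong maximum principle and Hopf's lemma \cite{Vaz} give $\Gr u_x\ne0$ at the touching point, a contradiction.

\emph{Step 2.} We show that $\Psi$ takes all small nonzero values in each of the two balls. This contradicts Lemma~\ref{plateau}. By Step~1, $x_i$ has a small open neighbourhood $W$ in $E$ with $\pa W\cap Z=\emptyset$. If $\dim E=1$, we may take $W$ to be an interval. Then $\Psi$ has opposite signs at its ends, since it takes no nonzero value twice, and the assertion follows. If $\dim E=2$, let $r=\min_{\pa W}|\Psi|$. The set $\Psi(W\setminus Z)$ is open by invariance of domain. Its intersection with $B_r(0)\setminus\{0\}$ is nonempty and relatively closed, so it is all of $B_r(0)\setminus\{0\}$.
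\end{proof}

\begin{proof}[Proof of Theorem~\ref{axial}]
After a rotation and translations along the axis we are in the setting of Section~\ref{s2}, with $e=e_1$. Let $(se_1,1,1)$ be critical and put $c=\la_1(s)$. The function $T\mapsto\max_{x\in E}\La(x,1,T)$ is continuous on $[1,\infty)$, is at least $c$ at $T=1$, and tends to $0$. Choose $T\ge1$ at which it equals $c$, and a maximizer $x'$. Then $0\in\Psi(se_1)\cap\Psi(x')$, so $x'=se_1$ and $T=1$.

Thus every critical $s$ is a global maximizer, and by Proposition~\ref{inj} there is exactly one, $s_*$. In particular $\la_1$ has no other local extremum in $(s_-,s_+)$, so it increases before $s_*$ and decreases after $s_*$. By \eqref{onesided}, its one-sided derivatives do not vanish at any $s\ne s_*$ in this interval.
\end{proof}

\section{Main result}\label{s4}

In this section $N=2$, $\Om=-\Om$ and $K=-K$. From now on $x_1,x_2$ denote the coordinates of $x$. If $(x,t,T)$ is critical, then so is $(-x,t,T)$, with the same eigenvalue. Proposition~\ref{inj}, applied to $tK$, therefore shows that
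\begin{equation}\label{crit}
(x,t,T)\in\mathcal Y\ \text{ is critical if and only if }\ x=0.
\end{equation}
The main step is the following estimate.

\begin{proposition}\label{star}
Assume that $m\le2$. Let $x\in\R^2$ and $\tau\in(0,1)$ satisfy
\[
\la(\Om)<\La(x,1,1)<\La(0,1-\tau,1+\tau).
\]
Then $x\cdot F\le-\kappa\tau|F|$ for every $(F,\alpha,-\beta)\in\mathcal D(x,1,1)$.
\end{proposition}

Let $c$ be the eigenvalue in the statement, and rotate the coordinates so that the given $F$ is a negative multiple of $e_2$. Put
\[
\Sigma=\{y=(x,t,T):\ 0<t\le1\le T,\ \La(y)=c\}.
\]
This is a compact subset of $\mathcal Y$. Indeed, $x$ and $T$ are bounded on $\Sigma$. Points have zero capacity for $m\le2$, so $\La(x,t,1)\to\la(\Om)<c$ uniformly in $x$ as $t\to0$, and $t$ is bounded away from $0$.

Let $\Sigma'$ be the compact set of those $y\in\Sigma$ at which some element of $\mathcal D(y)$ has $F=-|F|e_2$, the value $F=0$ being allowed. Write $y\preceq y'$ if $t'\le t$ and $T'\ge T$. An \emph{$\ep$-chain} is a finite sequence $y^0\preceq\dots\preceq y^k$ in $\Sigma'$ with $|y^{j+1}-y^j|\le\ep$. Define
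\[
f(y)=x_2+\kappa(T-t).
\]

\subsection*{Monotonicity along chains}

A chain may be very long, so we cannot simply add the errors in \eqref{semi}. We first erase loops. The device is that of Freedman's observation \cite{Fr} that every continuous function has zero quadratic variation along suitable partitions.

\begin{lemma}\label{chain}
For each $r>0$ there is $C$ such that, for small $\eta$, every $\eta^2$-chain contained in $\{|x|\ge r\}$ satisfies $f(y^k)\le f(y^0)+C\eta$.
\end{lemma}

\begin{proof}
By \eqref{crit}, $|F|$ is bounded away from zero on $\Sigma\cap\{|x|\ge r\}$. Let $y\preceq y'$ be points of $\Sigma'\cap\{|x|\ge r\}$ at distance at most a small $r_0$, and put $\Delta=(t-t')+(T'-T)$. By \eqref{semi} at $y$ and \eqref{ab},
\[
f(y')\le f(y)+C|y'-y|^2.
\]
Using \eqref{semi} at both points, we get $|x_2'-x_2|\le C(\Delta+|y'-y|^2)$. So $|y'-y|\le C(\Delta+|x_1'-x_1|)$ if $r_0$ is small, and
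\begin{equation}\label{step}
f(y')\le f(y)+C\big(\Delta^2+|x_1'-x_1|^2\big).
\end{equation}

Partition $\Sigma$ into finitely many sets of diameter at most $r_0$. Subdivide them into $O(\eta^{-3})$ cells, on each of which $T-t$ varies by at most $\eta$ and $x_1$ by at most $\eta^2$. Starting at $y^0$, jump to the last point of the chain lying in the same cell, take one step of the chain, and repeat. We reach $y^k$ after $O(\eta^{-3})$ moves. Each move has $\Delta\le\eta$ and $|x_1'-x_1|\le\eta^2$, and the sum of the numbers $\Delta$ is bounded. Adding \eqref{step} over these moves proves the lemma.
\end{proof}

\subsection*{Continuation of chains}

For fixed $t$, let $\Theta_t$, $U_t$ and $\Psi_t=\{F/\alpha\}$ be defined as in Section~\ref{s3} for the hole $tK$. We use the degree of upper semicontinuous maps with compact convex values. It is the Brouwer degree of any continuous map whose graph lies close enough to the given graph \cite{CL}.

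\begin{lemma}\label{degree}
If $W\Subset U_t$ is open and $\psi\notin\Psi_t(\pa W)$, then $\deg(\Psi_t,W,\psi)\in\{0,1\}$.
\end{lemma}

\begin{proof}
By Proposition~\ref{inj}, $\psi$ has at most one preimage. So the local degree is defined at every point $(x,\psi)$ of the graph of $\Psi_t$. It is locally constant on this graph, which is connected. It remains to compute it at $(0,0)$.

The function $\Theta_t$ is locally Lipschitz in $U_t$, with generalized gradient $\{F/\beta\}$, which differs from $\Psi_t$ only by positive factors. By \eqref{crit}, the origin is its only critical point and is a strict maximum. The gradient of a mollification of $\Theta_t$ points inwards along a level curve surrounding the origin, so the degree is $1$.
\end{proof}

\begin{lemma}\label{cont}
Let $\bar y=(\bar x,\bar t,\bar T)\in\Sigma'$ with $\bar x\ne0$. For every $\ep>0$ there is an $\ep$-chain from $\bar y$ to a point with $T-t>\bar T-\bar t$.
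\end{lemma}

\begin{proof}
Let $J$ be the component of $\{x:(x,\bar t,\bar T)\in\Sigma'\}$ containing $\bar x$. It does not contain the origin, which is the unique maximizer of $\La(\cdot,\bar t,\bar T)$. By Lemma~\ref{chain}, $x_2$ is constant on $J$. So $J$ is a point or a horizontal segment, and a chain can move freely along it. It suffices to prove the following.

\smallskip\noindent
$(*)$ \emph{Arbitrarily close to $J\times\{(\bar t,\bar T)\}$ there are points $y\in\Sigma'$ with $\bar y\preceq y$ and $(t,T)\ne(\bar t,\bar T)$.}
\smallskip

\emph{Step 1: reduction to a graph.} Suppose that $J$ is a nondegenerate segment. By \eqref{semi} and \eqref{crit}, every $F$ at an interior point of $J$ is a negative multiple of $e_2$. Also $F_1\ge0$ at the left end and $F_1\le0$ at the right end.

Suppose that both of these inequalities are strict for some choices of $F$. By convexity of $\mathcal D$ we may choose these vectors with $F_2<0$. Then \eqref{semi} shows that, in a small closed neighbourhood $\mathcal N$ of $J$, the maximum of $x_2$ on $\{\La(\cdot,\bar t,\bar T)\ge c\}$ is attained exactly on $J$. Moreover, $\La>c$ just below the interior of $J$. Hence, for $T$ slightly larger than $\bar T$, the maximum of $x_2$ on $\mathcal N\cap\{\La(\cdot,\bar t,T)\ge c\}$ is attained near $J$. At such a point $\La=c$, and no direction $d$ with $d_2>0$ has $F\cdot d>0$ for all $F$. By separation, the point belongs to $\Sigma'$, and $(*)$ holds.

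In all other cases, including that where $J$ is a point, every $F$ on $J$ is a positive multiple of an element of one compact convex set not containing $0$. So there is $d$ with $F\cdot d<0$ for all of them, and $d_2>0$. After a shear preserving $x_2$, we may assume that $F_2$ is negative and bounded away from zero near $J\times\{(\bar t,\bar T)\}$. There the set $\{\La=c\}$ is the graph $x_2=g(\sigma,t,T)$, $\sigma=x_1$, of a Lipschitz semiconcave function that is strictly decreasing in $T$. The superdifferential of $g$ with respect to $(\sigma,t)$ is the convex set
\[
P(\sigma,t,T)=\{(q,a)=-(F_1,\alpha)/F_2\}.
\]
A point of the graph with $t\le1\le T$ lies in $\Sigma'$ exactly when $P$ contains a pair with $q=0$.

Fix $t$. We have $F/\alpha=(q,-1)/a$, and the map $(q,a)\mapsto(q,-1)/a$ preserves orientation for $a>0$. The map $(\sigma,T)\mapsto(\sigma,g)$ reverses orientation. By Proposition~\ref{inj} and Lemma~\ref{degree},
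\begin{equation}\label{neg}
(\sigma,T)\mapsto P(\sigma,t,T)\ \text{ has pairwise disjoint values and nonpositive degree.}
\end{equation}

\emph{Step 2: the positive variation.} Suppose that $(*)$ fails. Since $J$ is a component, we can choose a slightly larger closed interval $I$ such that $q\ne0$ on $\pa I\times\{(\bar t,\bar T)\}$. For small $\eta$ we then have $q\ne0$ throughout the box
\[
I\times[\bar t-\eta,\bar t]\times[\bar T,\bar T+\eta],
\]
except on the open edge $\operatorname{int}I\times\{(\bar t,\bar T)\}$. The rest of the box is connected, so $q$ has one sign there. We treat $q<0$; the other case is the same, with $s>0$ and the negative variation below. Choose $s_0>0$ such that $q\le-s_0$ on the faces $\sigma\in\pa I$, $t=\bar t-\eta$ and $T=\bar T+\eta$. For $s\in(-s_0,0)$ put
\[
G_s(\sigma,t)=g(\sigma,t,\bar T)-s\sigma,\qquad V_s(t)=\int_I(\pa_\sigma G_s)_+\,d\sigma,\qquad V(t)=\int_{-s_0}^0V_s(t)\,ds.
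\]
Then $V(\bar t-\eta)=0$. On the other hand $V(\bar t)>0$, for otherwise $q\le-s_0$ on $J$. We obtain a contradiction by showing that $V$ is nonincreasing.

Let $n(s,t)$ be the number of $\sigma\in I$ for which $P(\sigma,t,\bar T)$ meets the line $q=s$. By the Banach indicatrix formula, $\int n(s,t)\,ds$ is at most the total variation of $\pa_\sigma g(\cdot,t,\bar T)$. By semiconcavity this is bounded uniformly in $t$. If $n(s,t)<\infty$, then $G_s(\cdot,t)$ increases on finitely many disjoint intervals $[\sigma_i^-,\sigma_i^+]$ inside $I$ and decreases elsewhere. For any $t'$, and any points $\sigma_i'$ close enough to $\sigma_i^+$,
\begin{equation}\label{var}
V_s(t')\ge\sum_i\big(G_s(\sigma_i',t')-G_s(\sigma_i^-,t')\big),
\end{equation}
with equality for $t'=t$ and $\sigma_i'=\sigma_i^+$. In particular,
\begin{equation}\label{dom}
V_s(t')\ge V_s(t)-Cn(s,t)|t'-t|.
\end{equation}
Integrating in $s$ and exchanging $t$ and $t'$, we see that $V$ is Lipschitz.

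\emph{Step 3: the sign of $V'$.} Let $n(s,t)<\infty$, and put
\[
A_i^\pm=\{a:(s,a)\in P(\sigma_i^\pm,t,\bar T)\},\qquad a_i^\pm=\max A_i^\pm.
\]
By \eqref{neg}, the $A_i^\pm$ are disjoint compact intervals. Consider the image under $P$ of the positively oriented boundary of the rectangle $I\times[\bar T,\bar T+\eta]$. It meets the line $q=s$ only along the side $T=\bar T$, in finitely many disjoint intervals. It crosses this line from left to right through each $A_i^-$, from right to left through each $A_i^+$, and nowhere else. Its winding number about a point $(s,b)$ off the image is therefore
\[
\#\{i:a_i^+>b\}-\#\{i:a_i^->b\}.
\]
By \eqref{neg} this number is nonpositive. Since the intervals are disjoint, it is nonpositive for every real $b$. Integration in $b$ gives
\begin{equation}\label{sum}
\sum_ia_i^+\le\sum_ia_i^-.
\end{equation}

Let $\theta\downarrow0$. By semiconcavity,
\[
G_s(\sigma_i^-,t-\theta)\le G_s(\sigma_i^-,t)-a_i^-\theta+o(\theta).
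\]
Given $\gamma>0$, convexity and compactness of $P(\sigma_i^+,t,\bar T)$ provide $d_i\in\R$ such that $a\le a_i^++\gamma+d_i(q-s)$ on this set. The formula for directional derivatives then gives
\[
G_s(\sigma_i^++d_i\theta,t-\theta)\ge G_s(\sigma_i^+,t)-(a_i^++\gamma)\theta+o(\theta).
\]
Insert these two inequalities in \eqref{var}, use \eqref{sum}, and let $\gamma\to0$. We obtain
\[
\liminf_{\theta\downarrow0}\frac{V_s(t-\theta)-V_s(t)}\theta\ge0.
\]
By \eqref{dom} and Fatou's lemma the same holds for $V$. Hence $V'\le0$ a.e., which is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{star}]
Fix $\ep>0$ and let $y_0=(x,1,1)\in\Sigma'$. Choose $y_{j+1}$ inductively among the points reachable from $y_j$ by $\ep$-chains, with $T-t$ within $2^{-j}$ of its supremum over these points. A limit point $y_\infty$ of this sequence is reachable from every $y_j$, so no point reachable from $y_\infty$ has a larger value of $T-t$. By Lemma~\ref{cont}, the $x$-component of $y_\infty$ is zero.

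Thus for every $\ep$ there is an $\ep$-chain from $y_0$ to $\{x=0\}$. Fix a small $r>0$ and stop the chain at its first point with $|x|<2r$. Apply Lemma~\ref{chain}, let $\ep\to0$, and then let $r\to0$. We find a point $(0,t,T)\in\Sigma$ with $f(y_0)\ge\kappa(T-t)$. Since $\La(0,t,T)=c<\La(0,1-\tau,1+\tau)$, domain monotonicity gives $T-t\ge\tau$. Hence $-x\cdot F/|F|=f(y_0)\ge\kappa\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(ii) Let $\La$ be of type (A), and let $\bar x=se$ with $0<s<s_+$. By \eqref{crit}, $\la_1(\Om)<\La(\bar x,1,1)<\La(0,1,1)$. Choose $\tau\in(0,1)$ with $\La(\bar x,1,1)<\La(0,1-\tau,1+\tau)$. In view of \eqref{onesided} and \eqref{crit}, it suffices to show that
\begin{equation}\label{goal}
\bar x\cdot F\le-\kappa\tau|F|\qquad\text{on }\mathcal D(\bar x,1,1).
\end{equation}
For $p\le2$ this is Proposition~\ref{star}.

Let $p>2$ and $\ell_0(q)=|2q/p|^p$, so that $v^2\ell_0(\Gr v/v)=|\Gr u|^p$ for $v=u^{p/2}$. By making the radial derivative of $\ell_0$ linear near $0$ and near $\infty$, we obtain functions $\ell_j$ as in (B) with $\ell_j\le\ell_0+1/j$ and $\ell_j\to\ell_0$ locally uniformly. Their Legendre transforms $\ell_j^*$ also converge locally uniformly. Let $\La_j$ be the corresponding eigenvalues.

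We claim that $\La_j\to\La$. The test function $u^{p/2}$ gives $\La_j\le\La+1/j$. Conversely, let $y'=(x,t-\ep,T+\ep)$. On each component of $D(y')$ take its positive first eigenfunction $u$, and put $\xi=2|\Gr u|^{p-2}\Gr u/u^{p-1}$. This field is bounded on $D(y)$ and satisfies $-\frac12\dv\xi-\ell_0^*(\xi)\ge\La(y')$ weakly. For $v\in W_0^{1,2}(D(y))$ with $\|v\|_2=1$, we get
\[
\int v^2\ell_j(\Gr v/v)\ge\int\big(v\,\xi\cdot\Gr v-\ell_j^*(\xi)v^2\big)\ge\La(y')-\sup_{D(y)}|\ell_j^*(\xi)-\ell_0^*(\xi)|.
\]
The claim follows on letting $j\to\infty$ and then $\ep\to0$. By domain monotonicity and continuity of $\La$, the convergence is locally uniform where $\La$ is finite. Taking $|x|$ large shows that the eigenvalues of $\Om$ converge as well.

For large $j$, Proposition~\ref{star} therefore applies to $\La_j$, with the same $\tau$, at all points of a fixed disc about $\bar x$. It shows that in this disc $\La_j(\cdot,1,1)$ is nonincreasing along every ray issuing from $B_{\kappa\tau}(0)$. This property passes to the limit. Hence $x\cdot\Gr_x\La\le-\kappa\tau|\Gr_x\La|$ at all points of the disc where $\La(\cdot,1,1)$ is differentiable. Taking limits and convex combinations gives \eqref{goal}.

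(i) Choose smooth, strictly convex, centrally symmetric sets $\Om_j\uparrow\Om$ and $K_j\downarrow K$. For large $j$ we have $\Om_j\not\subset K_j$. By symmetry and convexity, no translate of $K_j$ then contains $\Om_j$. By (ii), $\la_1(\Om_j\setminus(K_j+se))$ is nonincreasing for $s\ge0$. The open sets $\Om_j\setminus(K_j+se)$ increase to $\Om_s$, so their eigenvalues converge to $\la_1(s)$.
\end{proof}

\section{Limit cases $p=1$ and $p=\infty$}\label{s5}

Write $\la_1(p,s)$ to display the exponent. Since $p\,\la_1(p,s)^{1/p}$ is nondecreasing in $p$ \cite{Lin}, the limit $\La_1(s)=\lim_{p\to1}\la_1(p,s)$ exists. When $\Om_s$ is a Lipschitz domain, it is the Cheeger constant of $\Om_s$ \cite{KF}. The limit $\La_\infty(s)=\lim_{p\to\infty}\la_1(p,s)^{1/p}$ is the reciprocal of the inradius of $\Om_s$ \cite{JLM}. Passing to the limit in Theorem~\ref{main}(i) gives the following planar extension of the nonstrict monotonicity contained in \cite[Theorem 1.2]{ABS}.

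\begin{theorem}
Let $N=2$, $\Om=-\Om$ and $K=-K$. For every direction $e$, the functions $\La_1(s)$ and $\La_\infty(s)$ are nonincreasing on $[0,\infty)$.
\end{theorem}

\end{document}
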